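\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rot}{\operatorname{rot}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Order-detected slopes for knots in connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in a connected sum of rational homology spheres. The homology class of $K$ determines a Jankins--Neumann interval of slopes. We prove that every slope in this interval is order-detected and, when the connected sum is an L-space, that none of them is an interior L-space slope. This verifies the conjecture of Boyer, Gordon and Watson for a class of toroidal manifolds whose pieces may be hyperbolic.
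\end{abstract}

\maketitle

Boyer, Gordon and Watson conjecture that an irreducible rational homology sphere has left-orderable fundamental group exactly when it is not an L-space \cite{BGW}. Li and Watson showed that L-spaces with a genus one open book with connected binding have non-left-orderable groups \cite{LW}. Our concern is the opposite implication, in which orderings have to be produced from Floer-theoretic data.

We work with the relative form of the problem. A \emph{knot manifold} is a compact, connected, orientable, irreducible three-manifold $M$ whose boundary is an incompressible torus. A \emph{slope} is a line in $H_1(\partial M;\bR)$. A left order on $\pi_1(M)$ determines a slope, namely the line separating the positive peripheral elements from the negative ones. Following Boyer and Clay \cite{BC2}, a slope is \emph{order-detected} if it is determined by some left order and by all conjugates of that order. Write $\mathcal L^\circ(M)$ for the interior of the set of L-space filling slopes. The expectation is that every slope outside $\mathcal L^\circ(M)$ is order-detected.

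Let $K$ be a knot in a rational homology sphere $Y=Y_1\#\cdots\#Y_n$ whose exterior $M$ is a knot manifold. Fix a meridian $\mu$ and a longitude $\ell$, and let $\varphi\colon H_1(M)\to\bQ$ be the homomorphism with $\varphi(\mu)=1$. Modulo $\bZ$ it induces $\chi\colon H_1(Y)\to\bQ/\bZ$, which up to sign is the linking number with $K$. Write $[\ell]=\kappa_1+\cdots+\kappa_n$ in $H_1(Y)$ with $\kappa_i\in H_1(Y_i)$, and choose rational numbers $r_i$ with
\[
r_i\equiv\chi(\kappa_i)\pmod 1,\qquad r_1+\cdots+r_n=\varphi(\ell).
\]
Up to sign, these are the self-linking numbers of the classes $\kappa_i$. Set
\begin{equation}\label{eq:interval}
x_-=\inf_{k\ge1}\frac{\sum_i\lfloor kr_i\rfloor+1}{k},\qquad
x_+=\sup_{k\ge1}\frac{\sum_i\lceil kr_i\rceil-1}{k},
\end{equation}
and let $J(K)$ be the set of slopes $\ell-x\mu$ with $x_-\le x\le x_+$.

\begin{theorem}\label{thm:main}
Let $K\subset Y$ be as above.
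\begin{itemize}
\item[(1)] Every slope in $J(K)$ is order-detected.
\item[(2)] If $Y$ is an L-space, then $J(K)$ is disjoint from $\mathcal L^\circ(M)$.
\end{itemize}
\end{theorem}

The interval \eqref{eq:interval} comes from the work of Jankins and Neumann \cite{JN} and Naimi \cite{Naimi} on Seifert fibred spaces. When $K$ is a connected sum of cores of lens spaces, $M$ is Seifert fibred and $J(K)$ is the entire complement of $\mathcal L^\circ(M)$ (see Theorem \ref{thm:Seifert}). The content of Theorem \ref{thm:main} is that the interval survives for every knot in the homology class, whatever its homotopy class or knot type. Each homotopy class contains hyperbolic knots \cite{Myers}.

Both parts rest on the fact that an integer-valued function with mean $s$ is somewhere at most $\lfloor s\rfloor$ and somewhere at least $\lceil s\rceil$. For part (2) we apply this to the Turaev torsion (see Proposition \ref{prp:floer}). For part (1) we apply it to the number of times that a path in $\bR$ covers a point of the circle, and a fixed point theorem supplies an action that exploits the rounding (see Proposition \ref{prp:words}). The argument for part (1) also applies to some knots in irreducible manifolds (see Proposition \ref{prp:surfaces}).

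Two consequences concern the conjecture directly.

\begin{corollary}\label{cor:glue}
Let $K$ and $K'$ be knots as above, in $Y$ and $Y'$, and let $W$ be obtained by gluing their exteriors so that $J(K)$ meets $J(K')$. Then $\pi_1(W)$ is left-orderable. If $Y$ and $Y'$ are L-spaces, then $W$ is not an L-space, so the conjecture holds for $W$.
\end{corollary}

A knot in an L-space $Y$ is \emph{Floer simple} if its knot Floer homology has rank $|H_1(Y)|$.

\begin{corollary}\label{cor:simple}
Let $Y$ be a connected sum of $n\ge2$ lens spaces other than $S^3$. Let $K\subset Y$ be a Floer simple knot, homologous to a connected sum of cores of Heegaard solid tori of the summands, whose exterior $M$ is a knot manifold. Then every slope outside $\mathcal L^\circ(M)$ is order-detected.
\end{corollary}

These results fall short of the conjecture in two ways. We do not prove that the Dehn fillings along slopes in $J(K)$ have left-orderable groups, so the closed manifolds that we treat are toroidal. Also, for a general knot the complement of $\mathcal L^\circ(M)$ is larger than $J(K)$.

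The conjecture is known for graph manifolds \cite{BC1,HRRW}, and Boyer and Hu completed the case of genus one open books with connected binding \cite{BH}. Culler and Dunfield \cite{CD} construct orderings of Dehn fillings by deforming abelian representations inside $\widetilde{\mathrm{PSL}}_2(\bR)$. We also deform an abelian representation, but inside the group of all lifted circle homeomorphisms, by conjugating each free factor separately. Howie used the same kind of deformation, in $\mathrm{SO}(3)$, to prove the Scott--Wiegold conjecture \cite{Howie}. The closest work to Proposition \ref{prp:words} is that of Calegari and Walker \cite{CW}, who compute extremal rotation numbers of positive words by studying interleaved periodic orbits. Massoni and Zung \cite{MZ} find similar staircase shapes for foliations transverse to a flow. Our fixed point argument is modelled on Nash's proof that equilibria exist \cite{Nash}.

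\section{On the Rasmussens' L-space intervals}\label{sec:floer}

We begin with some properties of \eqref{eq:interval}. Put $r=\sum r_i$, so that $\ell-r\mu$ is the rational longitude. Adding integers with sum zero to the $r_i$ does not change $x_\pm$. Both quotients in \eqref{eq:interval} tend to $r$ as $k\to\infty$. Therefore $x_-\le r\le x_+$, the infimum is attained if $x_-<r$, and the supremum is attained if $x_+>r$. In particular $x_\pm$ are rational. Negating all the $r_i$ replaces $x_-$ by $-x_+$.

The Seifert fibred case is known. The formula below is taken from \cite{SR}; compare \cite{BC1,RR}.

\begin{theorem}[{\cite{SR}}]\label{thm:Seifert}
Let $K$ be a connected sum of cores of $n\ge2$ lens spaces other than $S^3$, so that $M$ is Seifert fibred over a disk with fibre $\mu$ and Seifert invariants $r_1,\dots,r_n$. Then $\mathcal L^\circ(M)$ is the complement of $J(K)$.
\end{theorem}

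For general $M$ we use the Turaev torsion $\tau(M)$, expanded as a series in $H_1(M)$ on whose support $\varphi$ is bounded below. We identify classes in $H_1(\partial M)$ with their images in $H_1(M)$ when we add them to elements of $H_1(M)$.

\begin{theorem}[J. Rasmussen and S. Rasmussen {\cite{RR}}]\label{thm:RR}
Suppose that $M$ has at least two L-space fillings. Then, up to a unit, $\tau(M)=\sum_{h\in S}h$ for a set $S\subset H_1(M)$ that contains every $h$ with $\varphi(h)$ large. Let
\[
D=\{\delta\in H_1(\partial M):\ \varphi(\delta)>0,\ S+\delta\not\subset S\}.
\]
If $D$ is empty, then every rational slope other than the rational longitude is an L-space slope. Otherwise the L-space slopes are the rational points of a closed arc whose endpoints are consecutive slopes of elements of $D$.
\end{theorem}

Assume for the moment that $M$ has at least two L-space fillings. Regard an element $s\in H_1(Y)$ as a coset of $\bZ\mu$ in $H_1(M)$, and define
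\[
a(s)=\varphi(h)-\#\{h'\in S\cap s:\ \varphi(h')<\varphi(h)\},
\]
where $h\in s$ and $\varphi(h)$ is large. This does not depend on $h$, and $a(s)\equiv\chi(s)$ modulo $1$. Comparing the counts in two cosets shows that
\begin{equation}\label{eq:shift}
S+\delta\subset S\quad\Longrightarrow\quad a(s+\delta)-a(s)\le\varphi(\delta)\quad\text{for all }s.
\end{equation}

\begin{lemma}\label{lem:additive}
There are functions $a_i\colon H_1(Y_i)\to\bR$ such that $a(s_1+\cdots+s_n)=\sum_i a_i(s_i)$ whenever $s_i\in H_1(Y_i)$.
\end{lemma}

\begin{proof}
By Fourier inversion, it is enough to show that $\sum_s\psi(s)a(s)=0$ for every character $\psi\colon H_1(Y)\to\bC^*$ that is non-trivial on at least two summands.

For $0<t<1$ define a character of $H_1(M)$ by $\psi_t(h)=\psi(h)t^{\varphi(h)}$. As $t\to1$,
\[
\sum_{h\in S\cap s}t^{\varphi(h)}=\frac1{1-t}-a(s)+o(1).
\]
Since $\sum_s\psi(s)=0$, it follows that $\psi_t(\tau(M))\to-\sum_s\psi(s)a(s)$.

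Take a presentation of $\pi_1(M)$ from a spine, with generators $g_1,\dots,g_m$ and $m-1$ relators. Let $A$ be its Fox matrix, and let $A_j$ be $A$ with the $j$-th column removed. Then $(g_j-1)\tau(M)=\det A_j$ up to a unit \cite{Turaev}. Choose $j$ with $\psi(g_j)\ne1$. It now suffices to show that $\psi(\det A_j)=0$.

Write $\pi_1(Y)=B*B'$ with $\psi$ non-trivial on both factors. There is a $\psi$-twisted cocycle equal to $\psi-1$ on $B$ and to $0$ on $B'$, and another with the roles exchanged. They are linearly independent, and they remain so when pulled back along the surjection $\pi_1(M)\to\pi_1(Y)$. Hence the kernel of $\psi(A)$ has dimension at least two, and every maximal minor of $\psi(A)$ vanishes.
\end{proof}

\begin{proposition}\label{prp:floer}
If $Y$ is an L-space, then $J(K)$ is disjoint from $\mathcal L^\circ(M)$.
\end{proposition}

\begin{proof}
We may assume that $M$ has at least two L-space fillings, since otherwise $\mathcal L^\circ(M)$ is empty.

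Suppose that $x_-<r$, and let $k$ attain the infimum in \eqref{eq:interval}. For each $i$, the function
\[
s_i\longmapsto a_i(s_i+k\kappa_i)-a_i(s_i)
\]
has mean zero on $H_1(Y_i)$, and its values are congruent to $kr_i$ modulo $1$. It therefore takes a value that is at least $kr_i-\lfloor kr_i\rfloor$. By Lemma \ref{lem:additive} we may make these choices independently, and we obtain $s\in H_1(Y)$ with
\[
a(s+k\ell)-a(s)\ge kr-\sum_i\lfloor kr_i\rfloor .
\]
Let $\delta=k\ell-kx_-\mu$, an integral class. Then $\varphi(\delta)=kr-\sum_i\lfloor kr_i\rfloor-1$, which is positive because $x_-<r$. By \eqref{eq:shift} we have $S+\delta\not\subset S$. Thus $\delta\in D$, and Theorem \ref{thm:RR} shows that $\ell-x_-\mu$ is not in $\mathcal L^\circ(M)$.

Replacing $\ell$ by $-\ell$ gives the same conclusion for $\ell-x_+\mu$ when $x_+>r$. The rational longitude is never an L-space slope. So $\mathcal L^\circ(M)$ is an arc that avoids the slopes with $x=x_-$, $r$ and $x_+$, and its closure contains $\mu$ because $Y$ is an L-space. Such an arc misses $J(K)$.
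\end{proof}

\section{On Calegari and Walker's ziggurats}\label{sec:words}

Let $T_t(x)=x+t$, and let $\cH$ be the group of increasing homeomorphisms of $\bR$ that commute with $T_1$. It is a convex set of functions. The translation number $\rot\colon\cH\to\bR$ is continuous for the uniform topology.

Fix indices $i_1,\dots,i_L\in\{1,\dots,n\}$ and real numbers $t_1,\dots,t_L$ of arbitrary signs. For $F=(F_1,\dots,F_n)\in\cH^n$ put
\[
W_F=f_L\circ\cdots\circ f_1,\qquad\text{where}\quad f_j=F_{i_j}^{-1}\circ T_{t_j}\circ F_{i_j}.
\]
Throughout this section $r_i=\sum_{j:\,i_j=i}t_j$, and $x_\pm$ are defined from these numbers by \eqref{eq:interval}.

\begin{proposition}\label{prp:words}
For each $x\in[x_-,x_+]$ there is $F\in\cH^n$ with $\rot(W_F)=x$.
\end{proposition}

Thus an arbitrary word attains at least the Jankins--Neumann range determined by its exponent sums. We prove this with three lemmas.

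For $x,y\in\bR$ and $z\in\bR/\bZ$, let
\[
m_{x,y}(z)=\lfloor y-z\rfloor-\lfloor x-z\rfloor .
\]
This is the signed number of points of $z+\bZ$ between $x$ and $y$. Given $F$, define a path by $p_0=0$ and $p_j=f_j(p_{j-1})$, and set
\[
C_i=\sum_{j:\,i_j=i}m_{p_{j-1},p_j}\colon\ \bR/\bZ\to\bZ,\qquad
A_i=\{z:\ C_i(z)>r_i\}.
\]
Write $|A_i|$ for the Lebesgue measure of $A_i$, and put $B=\sum_j(|t_j|+1)$. Note that $|r_i|\le B$.

\begin{lemma}\label{lem:mult}
For every $F\in\cH^n$ we have $|C_i|\le B$ and
\[
\int_{\bR/\bZ}C_i\,dF_i=r_i,\qquad\sum_i\int_{\bR/\bZ}C_i\,dz=W_F(0).
\]
Moreover, the indicator function $1_{A_i}\in L^1(\bR/\bZ)$ depends continuously on $F$.
\end{lemma}

\begin{proof}
For any $E\in\cH$ we have $\int m_{x,y}\,dE=E(y)-E(x)$. Since $E$ takes $z+\bZ$ to a coset of $\bZ$, we also have $|m_{x,y}|\le|E(y)-E(x)|+1$. Take $E=F_{i_j}$, for which $E(p_j)-E(p_{j-1})=t_j$. This gives the bound and the first identity. Taking $E$ to be the identity map gives the second.

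The points $p_j$ depend continuously on $F$, and
\[
\|m_{x,y}-m_{x',y'}\|_{L^1}\le|x-x'|+|y-y'|.
\]
Hence $C_i$ is continuous as a map into $L^1$. If $C_i$ and $C_i'$ come from two choices of $F$, then $|1_{A_i}-1_{A_i'}|\le|C_i-C_i'|$ pointwise, because both functions are integer-valued. This proves the last claim.
\end{proof}

Next we choose the measures $dF_i$ so that each is concentrated on the set $A_i$ which they jointly define.

\begin{lemma}\label{lem:fixed}
For each $\epsilon>0$ there is $F\in\cH^n$ such that
\[
dF_i=\frac{\epsilon+1_{A_i}}{\epsilon+|A_i|}\,dz\qquad\text{for } i=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $E\in\cH$ with $E(0)=0$ whose difference quotients all lie between $\epsilon/(1+\epsilon)$ and $(1+\epsilon)/\epsilon$. This set is convex, and it is compact in the uniform topology by the Arzel\`a--Ascoli theorem. For $F\in\mathcal K^n$ define
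\[
\Phi(F)_i(x)=\int_0^x\frac{\epsilon+1_{A_i}(z)}{\epsilon+|A_i|}\,dz .
\]
The integrand is periodic, has integral $1$ over a period, and lies between the two bounds. So $\Phi$ maps $\mathcal K^n$ to itself. It is continuous by Lemma \ref{lem:mult}, and Schauder's theorem provides a fixed point.
\end{proof}

\begin{lemma}\label{lem:round}
There is $F\in\cH^n$ with $W_F(0)<\sum_i\lfloor r_i\rfloor+1$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:fixed}, and put $\eta_i=\lfloor r_i\rfloor+1-r_i>0$. Since $C_i$ is integer-valued, $C_i-r_i\ge\eta_i$ on $A_i$. Everywhere we have $C_i-r_i\ge-2B$. The first identity of Lemma \ref{lem:mult} now gives
\[
0=\int_{\bR/\bZ}(C_i-r_i)(\epsilon+1_{A_i})\,dz\ \ge\ \eta_i|A_i|-2B\epsilon .
\]
Thus $|A_i|\le2B\epsilon/\eta_i$.

Outside $A_i$ we have $C_i\le\lfloor r_i\rfloor$, and on $A_i$ we have $C_i\le\lfloor r_i\rfloor+2B+1$. By the second identity,
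\[
W_F(0)\le\sum_i\lfloor r_i\rfloor+2B(2B+1)\,\epsilon\sum_i\eta_i^{-1}.
\]
The numbers $B$ and $\eta_i$ do not depend on $\epsilon$, so the last term is less than $1$ when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:words}]
If $W\in\cH$ and $W(0)<N$ for an integer $N$, then $\rot(W)\le N$. Fix $k\ge1$ and apply Lemma \ref{lem:round} to the numbers $kt_j$, obtaining maps $E_1,\dots,E_n$. Put $F_i(x)=E_i(kx)/k$. Then $F_i\in\cH$ and
\[
F_i^{-1}T_tF_i(x)=\tfrac1k\,E_i^{-1}T_{kt}E_i(kx).
\]
Consequently
\[
\rot(W_F)\le\frac{\sum_i\lfloor kr_i\rfloor+1}{k}.
\]
Applying this to the numbers $-t_j$ and conjugating by $x\mapsto-x$ gives another $F$, for which
\[
\rot(W_F)\ge\frac{\sum_i\lceil kr_i\rceil-1}{k}.
\]
When every $F_i$ is the identity, $\rot(W_F)=r$. Each of $x_\pm$ is either equal to $r$ or attained by some $k$. So the continuous function $F\mapsto\rot(W_F)$ takes a value at most $x_-$ and a value at least $x_+$. Its domain $\cH^n$ is connected, and the proposition follows.
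\end{proof}

Lemma \ref{lem:round} already recovers Floer-theoretic information from orderings.

\begin{corollary}
Let $G=\langle a,b\mid a^p=b^q\rangle$ be a torus knot group, abelianized by $a\mapsto q$ and $b\mapsto p$. Let $P$ be the set of elements $g$ with $g\ge1$ in every left order in which $a>1$. Then the image of $P$ in $\bZ$ is the semigroup $\Sigma=\{up+vq:u,v\ge0\}$.
\end{corollary}

\begin{proof}
If $a>1$ then $b>1$, so the image contains $\Sigma$. Let $g$ be a word with exponent sums $U$ in $a$ and $V$ in $b$, and suppose that $qU+pV\notin\Sigma$. Then $\lfloor U/p\rfloor+\lfloor V/q\rfloor\le-1$. Let $a$ act by $F_1^{-1}T_{1/p}F_1$ and $b$ by $F_2^{-1}T_{1/q}F_2$. By Lemma \ref{lem:round} we can choose $F$ so that $g(0)<0$, while $a(0)>0$. Order $G$ by the images of $0$, breaking ties with any left order. In this order $a>1$ and $g<1$.
\end{proof}

The Alexander polynomial of the torus knot is $(1-t)\sum_{s\in\Sigma}t^s$, so it can be read from the elements that are positive in all of these orders.

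\section{Completing the proof of Theorem \ref{thm:main}}

Part (2) is Proposition \ref{prp:floer}. Part (1) is the case of the next proposition in which the surfaces are spheres and $d=1$.

Let $K$ be a knot in any rational homology sphere $Y$, whose exterior $M$ is a knot manifold, and define $\mu$, $\ell$, $\varphi$ and $\chi$ as before. Cut $Y$ along disjoint closed, connected, orientable surfaces into pieces $Y_1,\dots,Y_n$. The knot may cross the surfaces. Suppose that $d\ge1$ and that $d\chi$ vanishes on every loop in these surfaces. Each surface separates, so the dual graph is a tree. Hence there is a homomorphism $\chi_i\colon H_1(Y)\to\bQ/\bZ$ that agrees with $d\chi$ on $Y_i$ and vanishes on the other pieces. Choose rational numbers $r_i\equiv\chi_i(\ell)$ with $\sum r_i=d\varphi(\ell)$, and define $x_\pm$ by \eqref{eq:interval}.

\begin{proposition}\label{prp:surfaces}
For every $x\in[x_-,x_+]$, the slope $d\ell-x\mu$ is order-detected.
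\end{proposition}

\begin{proof}
Let $\Gamma$ be the free product of $n$ copies of $\bQ/\bZ$. Let $\widetilde\Gamma$ be the free product of $n$ copies of $\bQ$, amalgamated along $\bZ$. The subgroup $\bZ$ is central, with generator $\zeta$, and the quotient is $\Gamma$. Adding up the letters of a word gives homomorphisms $\sigma\colon\widetilde\Gamma\to\bQ$ and $\bar\sigma\colon\Gamma\to\bQ/\bZ$. As $\sigma$ is injective on $\bZ$, these identify
\[
\widetilde\Gamma=\{(\gamma,t)\in\Gamma\times\bQ:\ \bar\sigma(\gamma)\equiv t\pmod 1\}.
\]

Map $\pi_1(Y_i)$ to the $i$-th factor of $\Gamma$ by $d\chi$. These maps kill the surface groups, so by van Kampen's theorem they define a homomorphism $\pi_1(Y)\to\Gamma$. Let $f$ be its composition with $\pi_1(M)\to\pi_1(Y)$. Then $\bar\sigma f\equiv d\varphi$ modulo $1$, and so
\[
\tilde f=(f,d\varphi)\colon\pi_1(M)\to\widetilde\Gamma
\]
is a homomorphism. It sends $\mu$ to $\zeta^d$. Write $\tilde f(\ell)$ as a word. The letters from the $i$-th copy of $\bQ$ add up to a number congruent to $\chi_i(\ell)$, and all the letters add up to $d\varphi(\ell)$. These $n$ sums therefore differ from the $r_i$ by integers with sum zero, and they define the same $x_\pm$.

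Each $F\in\cH^n$ gives an action of $\widetilde\Gamma$ on $\bR$, in which the element $t$ of the $i$-th copy of $\bQ$ acts by $F_i^{-1}T_tF_i$. The $n$ formulas agree on $\bZ$ because $F_i$ commutes with $T_1$. By Proposition \ref{prp:words} we can choose $F$ so that the resulting homomorphism $\rho\colon\pi_1(M)\to\cH$ satisfies
\[
\rho(\mu)=T_d,\qquad\rot\rho(\ell)=x .
\]

Since $M$ is irreducible and $b_1(M)>0$, the group $\pi_1(M)$ has a left order $\prec$ \cite[Theorem 1.1]{BRW}. Declare $g$ to be positive if $\rho(g)(0)>0$, or if $\rho(g)(0)=0$ and $1\prec g$. This defines another left order.

The element $\rho(\mu^u\ell^v)$ has translation number $ud+vx$. If this number is positive, then $\rho(\mu^u\ell^v)$ moves every point of $\bR$ to the right, and so every conjugate of $\mu^u\ell^v$ is positive. Our order and all its conjugates therefore determine the line $ud+vx=0$, which is spanned by $d\ell-x\mu$.
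\end{proof}

This proves Theorem \ref{thm:main}, and we turn to the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:glue}]
The intervals $J(K)$ and $J(K')$ have rational endpoints, so they share a rational slope. By Theorem \ref{thm:main}(1) this slope is order-detected on both sides. Boyer and Clay show that gluing two knot manifolds along order-detected slopes gives a left-orderable group \cite[Theorem 1.3]{BC2}.

If $Y$ and $Y'$ are L-spaces, then by Theorem \ref{thm:main}(2) the same slope is an interior L-space slope on neither side. Hanselman, Rasmussen and Watson show that a union of two knot manifolds is an L-space only if every rational slope is an interior L-space slope on at least one side \cite{HRW}. So $W$ is not an L-space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Let $K_0$ be the connected sum of cores homologous to $K$, with exterior $M_0$. It is Floer simple by the K\"unneth formula. Match the meridians of $K$ and $K_0$, and match longitudes with the same value of $\varphi$. Under this identification $J(K)=J(K_0)$.

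A Floer simple knot has one generator in each $\mathrm{Spin}^c$ structure of $Y$. Ni and Wu show that its Alexander grading is determined by the correction terms of $Y$ and the homology class of the knot \cite{NW}. For a Floer simple knot, the groups in the surgery mapping cone \cite{OS} have rank one, and these gradings decide which maps are non-zero (see also \cite{RR}). Hence $M$ and $M_0$ have the same L-space slopes. By Theorem \ref{thm:Seifert}, the complement of $\mathcal L^\circ(M)$ is $J(K)$, and Theorem \ref{thm:main}(1) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017).

\bibitem{BC2} S. Boyer and A. Clay, \emph{Order-detection of slopes on the boundaries of knot manifolds}, arXiv:2206.00848.

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

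\bibitem{BH} S. Boyer and Y. Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005).

\bibitem{CW} D. Calegari and A. Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. 5 (2011).

\bibitem{CD} M. Culler and N. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. 22 (2018).

\bibitem{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. 156 (2020).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{Howie} J. Howie, \emph{A proof of the Scott--Wiegold conjecture on free products of cyclic groups}, J. Pure Appl. Algebra 173 (2002).

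\bibitem{JN} M. Jankins and W. Neumann, \emph{Rotation numbers of products of circle homeomorphisms}, Math. Ann. 271 (1985).

\bibitem{LW} Y. Li and L. Watson, \emph{Genus one open books with non-left-orderable fundamental group}, arXiv:1109.4870.

\bibitem{MZ} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{Naimi} R. Naimi, \emph{Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. 69 (1994).

\bibitem{Nash} J. Nash, \emph{Non-cooperative games}, Ann. of Math. 54 (1951).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

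\bibitem{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).

\bibitem{SR} S. D. Rasmussen, \emph{L-space intervals for graph manifolds and cables}, Compos. Math. 153 (2017).

\bibitem{Turaev} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
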